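# RATE TEMPERATURE AND FLUCTUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A temperature equalizes across a suitable wall, and it appears in the law of fluctuations. For the rate temperature of driven systems, Grmela recently left the first property as an open problem and the second as a conjecture. In this Note we build the walls and decide the conjecture, in precise forms, for three classes of dynamics. For overdamped diffusions with any finite number of degrees of freedom, the Rayleighian governs the fluctuations exactly when the transported quantity is a Brownian motion with drift, up to a bounded term. For finite jump networks with symmetric load sharing, it does so exactly when the long-time statistics are those of independent Poisson hops. For diffusive hydrodynamic conductors, it does so exactly when the mobility, as a function of the Kirchhoff potential, is affine or a constant plus an inverse square. In the rest of these classes the conjecture is false.

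KEYWORDS: Rate thermodynamics, Rayleighian, current fluctuations, large deviations

MSC: 82C03, 82C31, 60F10

## 1 Rate temperatures

Rate thermodynamics [1,2] starts from the fact that a detailed dynamics settles onto a less detailed one even when the system is driven. While the mesoscopic state $x$ stays fixed, its conjugate $x^*$ relaxes along the gradient of a Rayleighian. We follow one component $F=x^*$, a thermodynamic force, and write $j$ for the corresponding component of the reversible vector field $Le_x$. The Rayleighian and the relaxation of [1] become

$$
\mathcal R(F)=e^\dagger jF-\Xi(F),\qquad C\dot F=\mathcal R'(F)=u-\Xi'(F),\qquad u=e^\dagger j. \tag{1}
$$

Here $\Xi$ is the dissipation potential, $W=jF$ is the rate energy, $1/e^\dagger$ is the rate temperature, and $C>0$ is a constant. We call $u$ the drive. Boltzmann's constant and the bath temperature are set to 1.

Two questions are left open in [1]. One is how to build walls that pass or stop the rate energy. The other is a conjecture with three parts: fluctuations reverse the relaxation (1), they are driven by the same Rayleighian, and they allow the rate temperature to be measured. Sections 1.1 and 1.2 supply the walls and the measurement. Sections 2 and 3 contain the main results, which are necessary and sufficient conditions for the rest of the conjecture.

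### 1.1 Top-down rate temperature

Equation (1) describes a spring of compliance $C$ in series with a dashpot that yields at the speed $\Xi'(F)$. Attach the free end to a shaft through a gear of ratio $j\neq0$. The torque on the shaft is then $jF$, which is the rate energy.

This tells us what the walls are. A subsystem on its own massless shaft, loaded by a constant torque, keeps its rate energy. This is the stopping wall. For the passing wall, put $n$ subsystems on one such shaft. If $\Omega(t)$ is the speed of the shaft, then

$$
C_i\dot F_i=\Omega j_i-\Xi_i'(F_i),\qquad \sum_i W_i=\sum_i j_iF_i=\text{const}. \tag{2}
$$

Define $e_i^\dagger=d\Xi_i/dW_i=\Xi_i'(F_i)/j_i$.

**Proposition 1.** *Let each $\Xi_i$ be $C^2$, strictly convex, and tend to infinity as $|F_i|\to\infty$. Every solution of (2) converges to the unique minimum of $\sum\Xi_i$ at the given total rate energy. At that minimum $e_1^\dagger=\dots=e_n^\dagger=\Omega$.*

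*Proof.* By (2), $\dot W_i=(j_i^2/C_i)(\Omega-e_i^\dagger)$. The constraint makes $\Omega$ the mean of the $e_i^\dagger$ with weights $j_i^2/C_i$, so (2) is a closed differential equation on a hyperplane. Moreover,

$$
\frac d{dt}\sum_i\Xi_i=\sum_i(\Omega j_i-C_i\dot F_i)\dot F_i=-\sum_iC_i\dot F_i^2 .
$$

Orbits are therefore bounded. By LaSalle's principle, their limit points satisfy $\Xi_i'=\Omega j_i$ for all $i$. This is the Lagrange condition, and by strict convexity it has one solution on the hyperplane. ∎

The minimum principle is classical in network theory [3]. Its use here is to show that rate temperatures equalize across a wall and can be read with a tachometer.

### 1.2 Bottom-up rate temperature

We now look inside the dashpot. It contains a fast Markov process $Y_t$, which obeys detailed balance at $F=0$ and transports a quantity $X_t$ conjugate to $F$. We consider two classes of such processes.

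*Diffusions.* The state space $M$ is a compact connected Riemannian manifold without boundary. The equilibrium probability measure is $\mu\propto e^{-V}\mathrm{vol}$, with $V$ smooth. We write $\operatorname{div}$ for the divergence with respect to $\mu$, and all integrals over $M$ are taken against $\mu$. The generator is $\operatorname{div}\nabla+F\omega\cdot\nabla$, where $\omega$ is a smooth vector field that is not a gradient. The transported quantity is $X_t=\int_0^t\omega\circ dY$. This class includes any finite number of smoothly interacting Brownian particles in a periodic box. We put

$$
A(F,s)=\operatorname{div}\nabla+(2s+F)\,\omega\cdot\nabla+s\operatorname{div}\omega+s(s+F)|\omega|^2 .
$$

*Networks.* Finitely many states are connected by finitely many directed links $\ell$. Loops and parallel links are allowed, and every link has a reverse $\bar\ell$. A jump along $\ell$ adds $d_\ell=-d_{\bar\ell}$ to $X$, and these increments have nonzero sum along some cycle. The jump rate is $k_\ell e^{\theta_\ell d_\ell F}$, where $\theta_\ell+\theta_{\bar\ell}=1$ and the $k_\ell>0$ satisfy detailed balance with respect to a measure $\mu$. We put

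$$
A(F,s)f(i)=\sum_{\ell:\,i\to i'}k_\ell e^{\theta_\ell d_\ell F}\big(e^{sd_\ell}f(i')-f(i)\big).
$$

We use the following standard facts [4,5]. For real $F$ and $s$, the limit $\lambda(F,s)=\lim_{t\to\infty} t^{-1}\ln\mathbb E\,e^{sX_t}$ is the principal eigenvalue of $A(F,s)$. It is real analytic in $(F,s)$ and superlinear in $s$, with $\lambda_{ss}>0$ and $\lambda(F,0)=0$. The flux $X_t/t$ obeys a large deviation principle with the real analytic cost

$$
I(F,u)=\sup_s\,[su-\lambda(F,s)].
$$

The adjoint of $A(F,s)$ in $L^2(\mu)$ is $A(F,-F-s)$. This gives the fluctuation symmetry

$$
\lambda(F,s)=\lambda(F,-F-s),\qquad I(F,-u)-I(F,u)=Fu. \tag{3}
$$

The mean flux and the dissipation potential in (1) are

$$
J(F)=\lambda_s(F,0),\qquad \Xi(F)=\int_0^FJ(F')\,dF' .
$$

By (3), $J(0)=0$ and $J'(0)=\tfrac12\lambda_{ss}(0,0)>0$.

Fluctuations enter (1) when the mean flux is replaced by the actual one, so that $C\,dF=u\,dt-dX$. For a slow spring, a path $F(\cdot)$ is assigned the cost

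$$
\int I(F,\,u-C\dot F)\,dt. \tag{4}
$$

This is the usual action of a slow variable coupled to a fast process [6,7]. We take it as the definition of the fluctuating theory. Its paths of zero cost are the solutions of (1).

By (4), keeping the force at the value $F$ costs $I(F,u)$ per unit time. By (3), reversing the drive raises this cost by $Fu=e^\dagger W$. The rate temperature can thus be measured from fluctuations in every system of both classes, as a direct consequence of the fluctuation symmetry.

### 1.3 Three forms of the conjecture

The other two parts of the conjecture are stated informally in [1]. We examine three precise forms. The first says that the Rayleighian gives the cost of a lasting fluctuation.

**(R)** On some open rectangle of pairs $(F,u)$ we have $I(F,u)=\kappa(u)\,[\Xi(F)-Fu]+c(u)$, for some functions $\kappa$ and $c$.

We also consider the much weaker version that concerns only the undriven system.

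**(R₀)** On some open interval we have $I(F,0)=\kappa\,\Xi(F)+c$, for some constants $\kappa$ and $c$.

The other two forms concern excursions against the relaxation. Let $u\ne J(F)$, and let $\sigma=\sigma(F,u)$ be the unique nonzero root of $\lambda(F,\sigma)=\sigma u$. An actual flux $\tilde u$ moves $F$ against the relaxation if $\tilde u-u$ has the sign of $u-J(F)$, which is also the sign of $\sigma$. We have

$$
I(F,\tilde u)\ge \sigma\tilde u-\lambda(F,\sigma)=\sigma(\tilde u-u),
$$

with equality only at $\tilde u=\lambda_s(F,\sigma)$. So the cheapest excursion uses this flux, and its cost per unit change of $F$ is $C|\sigma|$. In other words, the quasipotential, which governs stationary fluctuations, has slope $-C\sigma$.

The second form says that the quasipotential is a multiple of $-\mathcal R$. The third says that the cheapest excursion is the relaxation run backwards. Each is required only on some open set of pairs $(F,u)$.

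**(Q)** $\sigma(F,u)=\kappa\,(u-J(F))$ for a constant $\kappa>0$.

**(T)** $\lambda_s(F,\sigma(F,u))-u=u-J(F)$.

Sufficient conditions for (R) are known. Onsager and Machlup [8] treated linear Gaussian systems. For resolved Poisson events at a frozen state, (R) holds with a hyperbolic cosine [9,10], and Xu et al. [11] have recently examined which statistical assumptions this requires. Maes and Netočný [12,13] showed that a cost obeying (3) can always be written as $\psi(u)+\psi^*(F/2)-Fu/2$. Their $\psi$ may depend on $F$, however, and need not come from the potential $\Xi$ in (1).

The closest work is that of Peletier and Schlichting [14]. They characterize force-independent dissipation potentials for resolved jump rates, and show that this independence is lost in the Kramers limit and in the elimination of fast subnetworks. Here we ask which systems satisfy (R) when only one flux is observed and the degrees of freedom that carry it are hidden. We know of no earlier answer.

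## 2 Microscopic Rayleighians

We first translate the conjecture into statements about $\lambda$. Write $\Lambda(p)=\lambda(0,p)$, which is even by (3).

**Lemma 1.** *(a) (R₀) is equivalent to*

$$
-\lambda(F,-F/2)=\tfrac12\,\Xi(F)\quad\text{for all real }F. \tag{5}
$$

*(b) (R) implies (R₀), and is equivalent to*

$$
\lambda(F,s)=\Lambda(s+F/2)-\Lambda(F/2)\quad\text{for all real }F,s. \tag{6}
$$

*In that case $\Xi(F)=2\Lambda(F/2)$.*

*(c) Each of (Q) and (T) implies that $\lambda(F,s)=b(F)\,s(s+F)$ for all real $s$ and all $F$ in some interval, with some function $b$.*

*Proof.* (a) By (3) and convexity, $I(F,0)=-\lambda(F,-F/2)$. The identity in (R₀) extends to all real $F$ by analyticity. Near the origin, $\lambda=J'(0)\,s(s+F)$ up to cubic terms. Hence $c=0$ and $\kappa=\frac12$. The converse is immediate.

(b) Since $\Xi''$ is analytic and not identically zero, the rectangle contains a force $F_1$ with $\Xi''(F_1)\neq0$. Then $\kappa(u)=I_{FF}(F_1,u)/\Xi''(F_1)$. So $\kappa$, and with it $c$, extends analytically to the real line, and the identity in (R) extends to the whole plane. Inserting it in (3) gives

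$$
[\kappa(-u)-\kappa(u)]\,\Xi(F)+[\kappa(-u)+\kappa(u)-1]\,Fu+c(-u)-c(u)=0. \tag{7}
$$

As $\Xi$ is not affine, $\kappa\equiv\frac12$. Setting $F=0$ identifies $c(u)$ with $I(0,u)$. The Legendre transform in $u$ now gives $\lambda(F,s)=\Lambda(s+F/2)-\frac12\Xi(F)$. The value $s=0$ yields $\Xi(F)=2\Lambda(F/2)$ and (6), and the value $s=-F/2$ yields (5).

Conversely, (6) gives $J(F)=\Lambda'(F/2)$, and its Legendre transform is (R).

(c) For fixed $F$, an interval of drives corresponds through $u=\lambda(F,\sigma)/\sigma$ to an interval of values of $\sigma$. On this interval (Q) reads $\lambda=\sigma J+\sigma^2/\kappa$. Statement (T) reads $\lambda_s=2\lambda/\sigma-J$, which says that $(\lambda-\sigma J)/\sigma^2$ is constant. In either case $\lambda(F,\cdot)$ is a quadratic polynomial, by analyticity. The symmetry (3) fixes its form. ∎

### 2.1 Complex forces

The two sides of (5) behave differently when $F$ is complex. The left side is an eigenvalue, so it may branch but its size is constrained. The right side is the primitive of a single-valued function that may have poles. We show that their equality excludes both kinds of singularity.

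Put $B(F)=-A(F,-F/2)$ and $g(F)=\frac12\Xi(F)$. For real $F$ the operator $B(F)$ is self-adjoint, and (5) says that $g(F)$ is its lowest eigenvalue.

**Lemma 2.** *If (R₀) holds, then $J$ and $g$ extend to entire functions, and $g(F)$ is an eigenvalue of $B(F)$ for every complex $F$.*

*Proof. Step 1: $J$ is meromorphic in $\mathbb C$.* In a network, the stationary probabilities are rational functions of the jump rates. So $J$ is a quotient of two finite sums of exponentials.

For a diffusion, the stationary density $\rho_F$ with respect to $\mu$ solves $\operatorname{div}(\nabla\rho_F-F\omega\rho_F)=0$. Define

$$
Kf=(\operatorname{div}\nabla)^{-1}\operatorname{div}(\omega f),
$$

where the inverse is taken on functions of mean zero. The operator $K$ is bounded from $L^2$ to $H^1$, and hence compact on $L^2$. The stationary equation reads $\rho_F=1+FK\rho_F$.

For real $F$, a solution of $f=FKf$ solves the stationary equation and has mean zero, so it vanishes by uniqueness of the stationary state. Thus $\rho_F=(1-FK)^{-1}1$. The resolvent of a compact operator is meromorphic, and therefore so is

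$$
J(F)=\int\rho_F\,\big(\operatorname{div}\omega+F|\omega|^2\big). \tag{8}
$$

*Step 2: $g$ remains an eigenvalue.* The primitive $g$ of $J/2$ continues analytically along every path that avoids the poles of $J$. For a network, $\det(B(F)-g(F))$ vanishes on the real axis, and hence along every continuation.

For a diffusion,

$$
B(F)=-\operatorname{div}\nabla+U_F,\qquad U_F=\tfrac F2\operatorname{div}\omega+\tfrac{F^2}4|\omega|^2 .
$$

The number $g(F)$ is an eigenvalue exactly when

$$
1+(1-\operatorname{div}\nabla)^{-1}\big(U_F-g(F)-1\big)
$$

is not invertible on $L^2$. This is the identity plus a compact operator that is holomorphic in $F$. By the analytic Fredholm theorem [15], such a family on a disc is either nowhere invertible or invertible off a discrete set. Ours is not invertible for real $F$. Passing along chains of overlapping discs, we find that it is not invertible along any continuation.

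*Step 3: $J$ has no poles.* For $F$ in a bounded set, all eigenvalues $\zeta$ of $B(F)$ lie in a fixed half-strip

$$
\operatorname{Re}\zeta\ge-m,\qquad |\operatorname{Im}\zeta|\le m. \tag{9}
$$

This is clear for matrices. For a diffusion, a normalized eigenfunction $f$ gives $\zeta=\int|\nabla f|^2+\int U_F|f|^2$, so we can take $m=\sup\|U_F\|_\infty$.

Suppose that $J$ has a pole of order $n$ at $F_0$. If $n\ge2$, then $g(F)\sim a(F-F_0)^{1-n}$ with $a\neq0$. So $\operatorname{Re}g\to-\infty$ along a suitable ray, contrary to (9).

If $n=1$, then $g(F)=a\ln(F-F_0)+O(1)$ with $a\ne0$, and the error is bounded uniformly over all branches. On these branches $a\ln(F-F_0)$ fills a half-plane. No half-plane lies within bounded distance of a half-strip, so this also contradicts (9). ∎

### 2.2 Diffusions

Solve $\operatorname{div}\nabla\varphi=\operatorname{div}\omega$ and write $\omega=h+\nabla\varphi$. Then $\operatorname{div}h=0$, and $h$ is not identically zero.

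**Theorem 1.** *For a diffusion, the statements (R), (R₀), (Q) and (T) are equivalent. They hold if and only if*

$$
|h|^2\ \text{is a constant }D\qquad\text{and}\qquad h\cdot\nabla\varphi=0\ \text{on }M. \tag{10}
$$

*In that case $X_t-\varphi(Y_t)+\varphi(Y_0)$ is a Brownian motion with mean $DFt$ and variance $2Dt$, and $\Xi(F)=DF^2/2$.*

*Proof. (10) implies all four statements.* The process in the theorem equals $\int_0^th\circ dY$. Its drift is $\operatorname{div}h+F\omega\cdot h=DF$, and its martingale part has quadratic variation $2Dt$. By Lévy's theorem it is a Brownian motion with drift. Since $\varphi$ is bounded, $\lambda(F,s)=Ds(s+F)$. This satisfies (5) and (6). Also $\sigma=(u-DF)/D$, which gives (Q) and (T).

*Each statement implies (R₀).* For (R), this is Lemma 1(b). For (Q) and (T), note that

$$
A(F,s)=A(0,s+F/2)-U_F .
$$

The Feynman–Kac formula gives $|\lambda(F,s)-\Lambda(s+F/2)|\le\|U_F\|_\infty$. The coefficient in Lemma 1(c) therefore equals $\lim_{p\to\infty}\Lambda(p)/p^2$ and does not depend on $F$. By analyticity, $\lambda=b\,s(s+F)$ everywhere, and (5) follows.

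*(R₀) implies (10).* By Lemma 2 and Step 3 of its proof, $g$ is entire and

$$
|\operatorname{Im}g(F)|\le\|U_F\|_\infty\le\text{const}\,(1+|F|^2).
$$

By the Borel–Carathéodory inequality [16], $g$ is a polynomial of degree at most two. Hence, with $D=J'(0)>0$,

$$
J(F)=DF,\qquad g(F)=\tfrac14DF^2 .
$$

Now let $F\ne0$ be real. Put $v=F\omega-\nabla\ln\rho_F$, so that $\operatorname{div}(\rho_Fv)=0$. Integrating by parts in (8), and using that $\rho_Fv$ is orthogonal to gradients, we get

$$
J=\int\rho_F\,v\cdot\omega=\int\rho_F\,v\cdot h,\qquad FJ=\int\rho_F|v|^2. \tag{11}
$$

With $\nabla_F=\nabla-\frac F2\omega$ we have $B(F)=\nabla_F^*\nabla_F$, where $\nabla_F^*\xi=-\operatorname{div}\xi-\frac F2\omega\cdot\xi$. For $\psi=\sqrt{\rho_F}$ we have $\nabla_F\psi=-\frac12v\psi$. Also $\operatorname{div}(\rho_Fv)=0$ gives $\operatorname{div}(v\psi)=-\frac12\psi\,v\cdot\nabla\ln\rho_F$. Therefore

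$$
B(F)\psi=\tfrac14|v|^2\psi .
$$

It follows from (11) that $\int\psi B(F)\psi=\frac14FJ=g(F)$. (This trial function gives the zero-flux case of the dissipation bound of [17], which is saturated here.) Since $g(F)$ is the lowest eigenvalue and $\int\psi^2=1$, the function $\psi$ is an eigenfunction. Thus

$$
|v|^2=DF^2\quad\text{everywhere on }M.
$$

Let $F\to0$. Then $\rho_F\to1$ in $L^2$, and

$$
\rho_Fv/F=\omega\rho_F-\nabla K\rho_F\ \longrightarrow\ \omega-\nabla\varphi=h\quad\text{in }L^2 .
$$

The left side has length $\sqrt D\,\rho_F$. So $|h|^2=D$.

Return to a fixed $F\neq0$. The identity $\int\rho_F\,v\cdot h=DF$ is now a case of equality in the Cauchy–Schwarz inequality, which forces $v=Fh$. Then $\rho_F\propto e^{F\varphi}$, and $0=\operatorname{div}(\rho_Fh)=F\rho_F\,h\cdot\nabla\varphi$. This proves (10). ∎

The criterion is simple when $|\omega|$ is constant. Under (10) we have $|\omega|^2=D+|\nabla\varphi|^2$, and $\nabla\varphi$ vanishes at a maximum of $\varphi$. So (10) reduces to $\operatorname{div}\omega=0$.

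For particles of constant mobility pulled by a constant force in a periodic box, this means $\omega\cdot\nabla V=0$. The conjecture therefore fails for one particle in any nonconstant periodic potential on a line. It also fails for a probe pulled through a suspension, as soon as the potential varies in the pulled direction.

### 2.3 Networks

**Theorem 2.** *For a network, (Q) and (T) never hold. If (R₀) holds, then $J$ is a finite sum of exponentials.*

*Suppose in addition that the load is shared symmetrically, $\theta_\ell\equiv\frac12$.*

*(a) If (R₀) holds, then*

$$
\Xi(F)=2\sum_{d\neq0}\nu_d\,\big(e^{dF/2}-1\big). \tag{12}
$$

*Here there are two states $i_+$ and $i_-$ such that $\nu_d\geq0$ is the total equilibrium rate of jumps of size $d$ out of $i_+$ if $d>0$, and out of $i_-$ if $d<0$.*

*(b) (R) holds if and only if there are finitely many nonzero numbers $\nu_d=\nu_{-d}>0$ such that*

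$$
\lambda(F,s)=\sum_{d\ne0}\nu_d\,e^{dF/2}\big(e^{ds}-1\big). \tag{13}
$$

*Every function (13) is realized by a network.*

Formula (13) is the generating function of independent Poisson hops of size $d$ with rates $\nu_de^{dF/2}$.

*Proof.* Take a cycle whose increments have positive sum. Then $\lambda(F,s)$ is at least the geometric mean of the weights $k_\ell e^{\theta_\ell d_\ell F+sd_\ell}$ on the cycle, minus the largest escape rate. So it grows exponentially as $s\to\infty$, and Lemma 1(c) excludes (Q) and (T).

Under (R₀), Lemma 2 shows that $J$ is an entire quotient of two finite sums of exponentials with constant coefficients. Ritt's theorem [18] states that such a quotient is itself such a sum.

(a) For $\theta_\ell\equiv\frac12$ we have

$$
B(F)=\operatorname{diag}\big(\gamma_i(F)\big)-N,\qquad \gamma_i(F)=\sum_{\ell\text{ from }i}k_\ell e^{d_\ell F/2}.
$$

The matrix $N$ of equilibrium rates is self-adjoint in $L^2(\mu)$ and independent of $F$. By Lemma 2,

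$$
|g(F)|\le\max_i|\gamma_i(F)|+\|N\|\quad\text{for all complex }F.
$$

So $g$ has exponential type and is bounded on the imaginary axis. For real $F$ it is the lowest eigenvalue, which gives

$$
|g(F)-\min_i\gamma_i(F)|\le\|N\|.
$$

The difference of two real exponential sums has eventually constant sign. Hence one state $i_+$ attains the minimum for all large positive $F$, and one state $i_-$ attains it for all large negative $F$. Define $\nu_d$ from these states as in the theorem.

The entire function $g(F)-\sum_d\nu_de^{dF/2}$ has exponential type and is bounded on both axes. The Phragmén–Lindelöf theorem [16] bounds it in each quadrant, so it is constant. Since $g(0)=0$, we obtain (12).

(b) Under (R), Lemma 1(b) and (12) give $\Lambda(p)=\frac12\Xi(2p)=\sum_d\nu_d(e^{dp}-1)$. Evenness of $\Lambda$ gives $\nu_d=\nu_{-d}$, and (6) becomes (13). Conversely, (13) satisfies (6). It is realized by a single state with loops. ∎

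As an example, take a ring of two states with steps $d=\pm1$. Let the symmetric equilibrium rates across its two barriers be $k_1$ and $k_2$, and let $\theta_\ell\equiv\frac12$. The mean flux is

$$
J=\frac{4k_1k_2}{k_1+k_2}\sinh\frac F2 .
$$

Part (a) would require $J=2\min(k_1,k_2)\sinh(F/2)$. So two unequal barriers in series already violate (R₀), although their dissipation potential is a hyperbolic cosine.

To sum up, ***in the diffusions and networks considered here, hidden degrees of freedom do not produce new Rayleighian laws of fluctuation. For diffusions and symmetrically loaded networks, the known Gaussian and Poisson cases of (R) are the only ones.***

## 3 Hydrodynamic Rayleighians

The example named in the conjecture of [1] is hydrodynamics. A hydrodynamic system has infinitely many degrees of freedom, so Lemma 2 does not apply to it. We shall see that one new family appears.

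Consider a conductor $0\le r\le1$ between two reservoirs. Its diffusivity $\mathcal D(\rho)$ and mobility $\chi(\rho)$ are smooth and positive on an open interval of densities. Let $z=\int\mathcal D\,d\rho$ be the Kirchhoff potential. The difference of chemical potentials and the mean flux are

$$
F=\int_{z(1)}^{z(0)}\frac{dz}{\chi},\qquad J=z(0)-z(1).
$$

For the cost we take the stationary cost of macroscopic fluctuation theory, that is, the additivity principle of Bodineau and Derrida [19,20]:

$$
I=\inf_{z(\cdot)}\int_0^1\frac{(u+z')^2}{4\chi}\,dr .
$$

The infimum is over profiles with the boundary values set by the reservoirs.

The force does not determine both reservoirs. A *protocol* is a smooth choice of the two reservoir densities as functions of $F$, starting from a common equilibrium density at $F=0$. We leave this choice free. The conductor is said to *satisfy (R)* if, at every equilibrium density, some protocol makes (R) true near $(F,u)=(0,0)$.

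**Theorem 3.** *The conductor satisfies (R) if and only if*

$$
\chi=\alpha+\beta z\qquad\text{or}\qquad\chi=\alpha+\frac{\beta}{(z-z_*)^2} \tag{14}
$$

*for some constants $\alpha,\beta,z_*$.*

*Proof. Step 1: reduction.* Put $w=\int dz/\sqrt\chi$ and $G(w)=1/\chi$. Let $a=w(0)$ and $b=w(1)$. Expanding the square gives

$$
I=\tfrac14S(a,b,u^2)-\tfrac12Fu,\qquad S(a,b,\varepsilon)=\inf_{w(\cdot)}\int_0^1\big(w'^2+\varepsilon G(w)\big)\,dr .
$$

Fix an equilibrium value $w_0$. For $a,b$ near $w_0$ and small $\varepsilon\geq0$, profiles of nearly minimal cost stay uniformly close to $w_0$, because $G>0$. There the functional is strictly convex by Poincaré's inequality. The minimizer is thus the unique nearby solution of $2w''=\varepsilon G'(w)$, and the implicit function theorem makes it smooth in $(a,b,\varepsilon)$. In particular, $S_\varepsilon=\int_0^1G(w)\,dr$.

The cost $I$ obeys the symmetry (3), and $\Xi''(0)=\chi>0$. So under (R), equation (7) again gives $\kappa(u)=\frac12$ for $u\ne0$. Therefore

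$$
S(a(F),b(F),\varepsilon)-S(w_0,w_0,\varepsilon)\quad\text{is independent of }\varepsilon. \tag{15}
$$

Conversely, suppose that (15) holds, and call the difference $k(F)$. Then $I=\frac14k(F)-\frac12Fu+c(u)$. Since $I\ge0$ and $I(F,J(F))=0$, the derivative $I_F$ vanishes at $u=J(F)$. This gives $k'=2J$, and (R) follows. So (R) is equivalent to (15).

*Step 2: necessity.* Let $\bar w$ be the linear profile. Let $M_1$ and $(a-b)^2M_2$ be the mean and the variance of $G(\bar w(r))$ over $0\le r\le1$. For $w=\bar w+\eta$ with $\eta(0)=\eta(1)=0$, integration by parts gives

$$
\int_0^1G'(\bar w)\,\eta\,dr=\frac1{a-b}\int_0^1\big(G(\bar w)-M_1\big)\eta'\,dr .
$$

Completing the square in $\eta'$, we obtain

$$
S=(a-b)^2+\varepsilon M_1-\tfrac14\varepsilon^2M_2+O(\varepsilon^3).
$$

By (15), both $M_1$ and $M_2$ are constant along the protocol.

Write $a=m+\delta$ and $b=m-\delta$. We can use $\delta$ as the parameter of the protocol. With all derivatives taken at $m$, Taylor's formula gives

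$$
M_1=G+\frac{\delta^2}6G''+O(\delta^4),\qquad
M_2=\frac{G'^2}{12}+\delta^2\Big(\frac{G''^2}{180}+\frac{G'G'''}{60}\Big)+O(\delta^4).
$$

Suppose that $G'(w_0)\neq0$. Constancy of $M_1$ gives $m-w_0=-\delta^2G''/(6G')+o(\delta^2)$. Constancy of $M_2$ then gives, at $w_0$,

$$
-\frac{G''^2}{36}+\frac{G''^2}{180}+\frac{G'G'''}{60}=0,\qquad\text{that is,}\qquad 3G'G'''=4G''^2 .
$$

This says that $|G'|^{-1/3}$ is affine on each interval where $G'\ne0$. An affine function cannot diverge at a finite point, so $G'$ vanishes either everywhere or nowhere. Consequently,

$$
G\ \text{is affine}\qquad\text{or}\qquad G=\alpha_1+\frac{\beta_1}{(w-w_*)^2}. \tag{16}
$$

*Step 3: sufficiency.* We show that $S_\varepsilon$ is constant along a suitable protocol, which gives (15).

If $G$ is affine, the minimizer is $\bar w-\frac14\varepsilon G'r(1-r)$. Then $S_\varepsilon$ depends only on $a+b$ and $\varepsilon$, and the protocol $a+b=2w_0$ works.

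In the other case, shift $w$ so that $w_*=0$. The Euler–Lagrange equation is $w''=-\varepsilon\beta_1/w^3$, the Ermakov–Pinney equation. Its solution near $w_0$ is given by

$$
w^2=a^2(1-r)^2+2q\,r(1-r)+b^2r^2,\qquad q=\sqrt{a^2b^2+\varepsilon\beta_1}.
$$

Indeed, if $w^2$ is a quadratic polynomial, then $-4w^3w''$ equals its discriminant, which here is $4(q^2-a^2b^2)$. The substitution $r/(1-r)=a\tau/b$ gives

$$
S_\varepsilon=\alpha_1+\beta_1\int_0^\infty\frac{d\tau}{ab\,(1+\tau^2)+2q\tau}. \tag{17}
$$

This depends on the reservoirs only through $ab$. So the protocol $ab=w_0^2$ works.

*Step 4: return to $z$.* Constant $G$ corresponds to constant $\chi$. Otherwise, use $dz/dw=\chi^{1/2}$ and $G'=-\chi_z\chi^{-3/2}$. Putting $y=|\chi_z|^{-1/3}$, we find

$$
|G'|^{-1/3}=\chi^{1/2}y,\qquad \frac{d^2}{dw^2}\big(\chi^{1/2}y\big)=\chi^{3/2}y_{zz}.
$$

Thus (16) holds exactly when $\chi$ is constant or $|\chi_z|^{-1/3}$ is affine in $z$. This is (14). ∎

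Zero-range processes have $\chi=z$ and satisfy (R). The symmetric exclusion process, with $\chi=z(1-z)$, does not. Neither does the Kipnis–Marchioro–Presutti model of heat conduction, with $\chi=z^2$.

The second family in (14) has no counterpart in Section 2. Take $\alpha_1,\beta_1>0$ and the protocol $ab=w_0^2$. The condition $I_u=0$ at $u=J$ reads $F=JS_\varepsilon$ with $\varepsilon=J^2$. Evaluating (17) gives

$$
F=\alpha_1J+\sqrt{\beta_1}\,\operatorname{arsinh}\big(\sqrt{\beta_1}\,J/w_0^2\big).
$$

This is the law of a linear resistor in series with a hopping element. The analytic function $J(F)$ that it defines grows linearly without being linear. By Theorems 1 and 2, no diffusion or network satisfying (R₀) has this law.

We end with three comments on scope.

First, the obstructions of Section 2 persist when there are several forces. The vector form of (5), restricted to a line through the origin of force space, is (5) for the flux conjugate to that line.

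Second, it matters that $F$ is a physical force, entering the drift or the logarithms of the rates linearly. Conditioning an equilibrium process on its flux always produces a family obeying (6), but only by changing the potential in a way that depends on the imposed flux [5]. Theorems 1 and 2 identify the cases in which an applied force reproduces the flux statistics of that conditioning.

Third, the theorems concern exact identities. To second order around equilibrium, (R) always holds, and we give no bound on its error beyond that order. Fast processes with inertia are not treated.

To sum up, ***the rate temperature has walls, a 0-th law, and a measurement by fluctuations. The Rayleighian itself governs the fluctuations only in exceptional systems, which are given by (10), (13) and (14).***
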